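# Prescribing the quantum limits of a quantised map: a classification and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Krüger, Schubert and Troubetzkoy realised ergodic measures, and convex combinations of two of them, as quantum limits of certain singular skew products. They conjectured that singularities are unnecessary. For every quantisable measure-preserving homeomorphism, we determine exactly which sets of quantum limits, and which limiting distributions of eigenfunctions, occur among its quantisations. The realisation theorem also holds for singular maps, and within the permutation quantisations of those authors. For cat maps with Lyapunov exponent $\lambda$, everything can be realised within distance $(\pi\lambda+o(1))/\log N$ of the standard quantisation, and the constant $\pi\lambda$ is optimal.

## 1. Introduction

### 1.1 Known results

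The paper [CKST] treats $F(p,q)=(p+2q,f(q))$ on $\mathbb T^2$, where $f$ is obtained by cutting and stacking. Its main theorem realises each non-atomic ergodic measure of $f$, and each convex combination of two of them, as a limit of position densities of eigenfunctions. The measures considered do not charge the singular set, and the quantisation may depend on the measure. The eigenfunctions involved have positive density in the absolutely continuous case and zero density otherwise. The authors conjecture similar statements for maps without singularities.

The best related results I know are the following.

* All invariant measures occur as quantum limits for some periodic systems. Examples are the round sphere (Jakobson–Zelditch [JZ]) and toral automorphisms of finite order (Ferrari-Dominguez [Fe]).
* Small perturbations of Dirichlet Laplacians can be made quantum uniquely ergodic (Chatterjee–Galkowski [CG]).
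* For the standard quantum cat map, a quantum limit can give mass $1/2$ to a periodic orbit [FND], but no more [FN].
* On surfaces, a hyperbolic closed orbit with exponent $\lambda$ carries quasimodes of width $C\hbar/|\log\hbar|$ for every $C>\pi\lambda$ (Eswarathasan–Nonnenmacher [EN], following [VS]). On compact hyperbolic manifolds, every invariant measure is a limit of logarithmic quasimodes [EN, ES]. For Anosov geodesic flows, entropy bounds exclude full concentration on a closed orbit when $C$ is small [AN]. I know of no lower bound matching $\pi\lambda$.

### 1.2 Setting

Let $X$ be a compact metric space with a non-atomic probability measure $m$ of full support. Let $\mathcal H_N$ be Hilbert spaces of dimension $d_N\to\infty$, and put $\tau=d_N^{-1}\operatorname{Tr}$. Let $\operatorname{Op}=\operatorname{Op}_N:C(X)\to\operatorname{End}\mathcal H_N$ be positive unital linear maps with
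$$\|\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\|\to0,\qquad \tau(\operatorname{Op}(a))\to m(a).\tag{1}$$
This covers Berezin–Toeplitz quantisation of compact Kähler manifolds and anti-Wick quantisation of tori. On tori, Weyl quantisation gives the same quantum limits.

Let $F:\Omega\to\Omega'$ be an $m$-preserving homeomorphism between open sets of full measure. As in [CKST, §2] and [MO], a *quantisation* of $F$ is a sequence of unitaries obeying the correspondence principle:
$$\|U_N^*\operatorname{Op}(a)U_N-\operatorname{Op}(a\circ F)\|\to0\qquad(a\in C_c(\Omega')).\tag{2}$$
Let $\mathcal M=\mathcal M(F)$ be the weak closure of the set of probability measures with $\mu(\Omega)=1$ and $F_*\mu=\mu$. If $\Omega=X$, this is the set of all invariant probability measures.

A unit vector $\psi$ defines the probability measure $\mu_\psi(a)=\langle\psi,\operatorname{Op}(a)\psi\rangle$. A sequence of orthonormal eigenbases $(\psi_{N,j})_j$ has **type $(K,P)$** if

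* the sets $\{\mu_{\psi_{N,j}}\}_j$ converge to the compact set $K$ in the Hausdorff sense, and
* the distributions $d_N^{-1}\sum_j\delta_{\mu_{\psi_{N,j}}}$ converge weakly to $P$.

Thus $K$ is exactly the set of quantum limits, and $P$ records their frequencies. By compactness, every sequence of eigenbases has a subsequence with a type. If the spectrum is simple, there is no choice of basis to make.

Call $(K,P)$ **admissible** if $K\subset\mathcal M$ is compact, $P$ is a probability measure on $K$, and
$$\int\mu\,dP(\mu)=m.$$

### 1.3 New results

**Theorem A (classification).** *Suppose $F$ has a quantisation $U_N$.*

1. *Every admissible pair is the type of a quantisation $V_N$ of $F$ with simple spectrum.*
2. *If the periodic points of $F$ form a null set, one can also arrange $\|V_N-U_N\|\to0$.*
3. *Conversely, any type $(K,P)$ of any quantisation is admissible, provided no member of $K$ charges $X\setminus\Omega$.*

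*In particular, for a homeomorphism of $X$, the possible types are exactly the admissible pairs.*

This proves the conjecture of [CKST], with quantisation understood in their general sense (2).

**Corollary.** *Suppose $F$ has a quantisation.*

* *A compact set $K\subset\mathcal M$ is the set of quantum limits of some quantisation if and only if $m\in\overline{\operatorname{conv}}\,K$. In particular, $K=\mathcal M$ and $K=\{m\}$ both occur, whether or not $F$ is ergodic.*
* *A measure $\mu\in\mathcal M$ is the limit of a family of eigenfunctions of density $\alpha$, for some quantisation, if and only if $\alpha\mu\le m$.*

The next theorem stays within the permutation model of [CKST]. Let $S\subset[0,1]$ be a closed null set containing $0$ and $1$. Let $f:[0,1]\setminus S\to[0,1]$ be injective and locally a translation. Assume that
$$\text{no forward orbit of } f \text{ stays in a compact subset of }[0,1]\setminus S.\tag{3}$$
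This holds for minimal interval exchanges. It also holds for the cutting and stacking maps of [CKST], where $S$ contains the discontinuities and the endpoints of the tops of the stacks. Indeed, at a late stage the tops lie arbitrarily close to $S$, and almost every point reaches a top in bounded time.

A permutation $f_N$ of $D_N=\{0,\frac1N,\dots,\frac{N-1}N\}$, written $\hat f_N$ on $\mathbb Z_N$, defines the unitary of [CKST]:
$$(U_N\Psi)(\hat f_NQ)=e(-Q^2/N)\Psi(Q),\qquad e(x)=e^{2\pi ix}.\tag{4}$$
Each cycle $\mathcal O$ of $f_N$ carries $|\mathcal O|$ orthonormal eigenvectors. Their position distribution is the uniform measure on $\mathcal O$. Together they form the *cycle basis*.

**Theorem B (permutation quantisations).** *Let $(K,P)$ be admissible for $f$ and Lebesgue measure. There are permutations $f_N$ with the following properties.*

1. *We have $|f_N-f|<1/N$ outside neighbourhoods shrinking to $S$, and (4) is a quantisation of $F(p,q)=(p+2q,f(q))$.*
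2. *The position distributions of the cycle basis have type $(K,P)$.*
3. *Every $\mu\in K$ is the limit of the uniform measures on single cycles $\mathcal O_N$ with $|\mathcal O_N|/N\to P(\{\mu\})$.*

This contains the realisation statements of the main theorem of [CKST], for both of their notions of density. One family $f_N$ now realises all of $\mathcal M(f)$. The optimal density for $\mu$ is $1/\|d\mu/dq\|_\infty$, read as zero if $\mu$ has no bounded density.

Finally, let $A\in SL_2(\mathbb Z)$ have eigenvalues of modulus $e^{\pm\lambda}$, $\lambda>0$. Assume the usual condition that $A_{11}A_{12}$ and $A_{21}A_{22}$ are even, and let $U_N$ be the standard quantum cat map, recalled in §5. Since $m$ is ergodic, the admissible pairs are the pairs $(K,\delta_m)$ with $m\in K$.

**Theorem C (sharp threshold).**

1. *Suppose that, along a subsequence, unit vectors $\psi_N$ satisfy $\mu_{\psi_N}\to\mu$ with $\mu$ purely atomic. Then for any $z_N$ with $|z_N|=1$,*
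$$\liminf\ \|(U_N-z_N)\psi_N\|\log N\ge\pi\lambda .$$
2. *For every compact $K\subset\mathcal M$ containing $m$, there are unitaries $V_N$ with simple spectrum and type $(K,\delta_m)$ such that*
$$\limsup\ \|V_N-U_N\|\log N\le\pi\lambda .$$

If $V_N\psi=z\psi$ and $\|\psi\|=1$, then $\|(U_N-z)\psi\|\le\|V_N-U_N\|$. So part 2 is optimal whenever $K$ contains a purely atomic measure, for example when $K=\mathcal M$. Part 1 also shows that the Eswarathasan–Nonnenmacher constant is sharp in the cat map model.

The operators $V_N$ need not be Fourier integral operators, and no claim is made about the quantum unique ergodicity conjecture for Laplacians.

## 2. Preliminaries

We often omit the index $N$ and ignore finitely many $N$. A *diagonal argument* means the following: if for each $j$ a construction has error with $\limsup_N\le\varepsilon_j$, and $\varepsilon_j\to0$, then letting $j=j(N)\to\infty$ slowly gives error $o(1)$.

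Fix real functions $a_1=1,a_2,\dots$ with $|a_i|\le1$ and dense span in $C(X)$. The norm $\|\nu\|_w=\sum_i2^{-i}|\nu(a_i)|$ metrises weak convergence of probability measures. For a subspace $E$ with orthogonal projection $\Pi_E$, put
$$\mu_E(a)=\operatorname{Tr}(\Pi_E\operatorname{Op}(a))/\dim E.$$

The first lemma is the random basis method of [Ze], also used in [CG].

**Lemma 1.** *A subspace $E$ of dimension $n$ has an orthonormal basis $(e_j)$ with $\max_j\|\mu_{e_j}-\mu_E\|_w\le Cn^{-1/4}$, where $C$ is absolute.*

*Proof.* Let $\alpha_k\in[-2,2]$ be the eigenvalues of the traceless part of the compression of $\operatorname{Op}(a_i)$ to $E$. Let $g$ be a standard complex Gaussian vector in $E$. Then $e=g/|g|$ is uniform on the sphere and independent of $|g|$, so
$$\mathbb E|\mu_e(a_i)-\mu_E(a_i)|^4=\frac{\mathbb E\big(\sum_k\alpha_k(|g_k|^2-1)\big)^4}{\mathbb E|g|^8}\le\frac{C}{n^2}.$$
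By Jensen's inequality, a Haar-random basis satisfies $\mathbb E\sum_j\|\mu_{e_j}-\mu_E\|_w^4\le C/n$. ∎

**Lemma 2.** *For $\nu\in\mathcal M$ and $\delta>0$ there is a bounded probability density $h$ with $\|hm-\nu\|_w<\delta$ and $\|h\circ F-h\|_1<\delta$.*

*Proof.* We may assume that $\nu$ is invariant and $\nu(\Omega)=1$. Since $m$ has full support, there are bounded densities $g_j$ with $g_jm\to\nu$. Each $F^t$, $t\ge0$, is continuous on an open set of full $\nu$-measure. Hence $F^t_*(g_jm)\to\nu$. Fix $n>2/\delta$ and take $h=\frac1n\sum_{t=0}^{n-1}g_j\circ F^{-t}$ with $j$ large. ∎

**Reduction to finite data.** Let $(K,P)$ be admissible and let $\varepsilon>0$. Choose an $\varepsilon$-net $\nu_1,\dots,\nu_L$ in $K$, with repetitions so that $L\ge1/\varepsilon$. Partition $K$ into finitely many Borel cells of diameter at most $\varepsilon$. For each cell of $P$-mass $p_k>0$, let $\mu_k\in\mathcal M$ be its barycentre. Then
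$$m=\sum_kp_k\mu_k,\qquad\text{and}\qquad\Big(\{\nu_l\}\cup\{\mu_k\},\ \sum_kp_k\delta_{\mu_k}\Big)\to(K,P)\quad\text{as }\varepsilon\to0.\tag{5}$$
In particular,
$$p_k\mu_k=h_km,\qquad h_k\ge0,\qquad\sum_kh_k=1,\qquad h_k\circ F=h_k\ \text{ a.e.}\tag{6}$$
The last identity holds because every $\mu\in\mathcal M$ satisfies $\mu(a\circ F)=\mu(a)$ for $a\in C_c(\Omega')$.

## 3. Proof of Theorem A

### 3.1 Measurable symbols and the Weyl law

Put $\|B\|_2=\tau(B^*B)^{1/2}$. By (1), $\|\operatorname{Op}(a)\|_2\to\|a\|_{L^2}$. For a norm-bounded sequence $B=(B_N)$ and $u\in L^\infty(m)$, write $B\sim u$ if
$$\lim_j\limsup_N\|B_N-\operatorname{Op}(b_j)\|_2=0$$
for one, and hence every, sequence of continuous functions $b_j\to u$ in $L^2$.

By a diagonal argument, every $u$ has such a $B$. It can be taken self-adjoint if $u$ is real and positive if $u\ge0$. By (1), the relation respects sums, products and adjoints, and it implies $\tau(B)\to m(u)$. Since $C_c(\Omega)$ and $C_c(\Omega')$ are dense in $L^2$, (2) gives
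$$B\sim u\ \Longrightarrow\ U^{-k}BU^k\sim u\circ F^k\qquad(k\in\mathbb Z).$$

We will use the *Weyl law*
$$\tau(U^k\operatorname{Op}(a))\to0\qquad(k\ne0,\ a\in C(X)).\tag{W}$$
By taking adjoints, it suffices to check $k\ge1$. By Cauchy–Schwarz, (W) extends from $\operatorname{Op}(a)$ to any $B\sim u$. The first assertion below is standard; compare [MO].

**Lemma 3.** *If the periodic points form a null set, every quantisation satisfies (W). In general, if $F$ has a quantisation, it has one satisfying (W).*

*Proof.* Suppose the periodic points are null, and fix $k\geq1$. Up to a null set, $X$ is a countable disjoint union of Borel sets $Y$ with $Y\cap F^{-k}Y=\emptyset$. For $B\sim1_Y$,
$$\tau(U^k\operatorname{Op}(a)B)=\tau\big(U^k(U^{-k}BU^k)\operatorname{Op}(a)B\big)+o(1)=o(1).$$
Sum over finitely many $Y$ and bound the remainder by Cauchy–Schwarz. This gives (W).

For the general case, write $S_kg=\sum_{j=0}^{k-1}g\circ F^j$. We first find a real $g\in C(X)$ such that every $S_kg$ has a non-atomic distribution modulo $2\pi$. Take $g=\sum_i2^{-i}\xi_ia_i$, with $\xi_i$ independent and uniform on $[0,1]$. For almost every $(x,y)$, the point $y$ is not among $x,\dots,F^{k-1}x$. Then $S_ka_i(x)\neq S_ka_i(y)$ for some $i$, so almost surely $S_kg(x)-S_kg(y)\notin2\pi\mathbb Z$. By Fubini, almost every $g$ works.

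Put $U_{(t)}=U\exp(it\operatorname{Op}(g))$. For each fixed $t$ this is a quantisation of $F$. Moreover $U_{(t)}^k\operatorname{Op}(a)=U^kB_t$ with $B_t\sim e^{itS_kg}a$. Bounding the norm of the Gram matrix $(\tau(B_s^*B_t))_{s,t}$ by its Hilbert–Schmidt norm gives
$$\limsup_N\frac1n\sum_{t=1}^n|\tau(U^kB_t)|^2\le\Big(\frac1{n^2}\sum_{s,t=1}^n\Big|\int e^{i(t-s)S_kg}|a|^2\,dm\Big|^2\Big)^{1/2}.$$
By Wiener's lemma, the right side tends to $0$ as $n\to\infty$.

So for each $j$ there is a bounded sequence of integers $t_N$ such that, for large $N$,
$$\sum_{1\le k,i\le j}\big|\tau\big(U_{(t_N)}^k\operatorname{Op}(a_i)\big)\big|^2<1/j.$$
Since $t_N$ is bounded, $U_{(t_N)}$ satisfies (2). A diagonal argument gives (2) and (W) together. ∎

### 3.2 A basis for one spectral arc

Assume (W). Let $I$ be an arc of the unit circle of normalised length $|I|>0$. Let $\Pi=1_I(U)$, and let $c_k$ be the Fourier coefficients of $1_I$.

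By (W), the eigenvalues of $U$ equidistribute. Hence $\|\Pi-p(U)\|_2\to\|1_I-p\|_{L^2}$ for every trigonometric polynomial $p$. Replace $\Pi$ by Fourier partial sums and apply (W). For $B\sim u$ and $B'\sim u'$ this gives
$$\tau(\Pi B)\to|I|\,m(u),\qquad\tau(\Pi B\Pi B')\to\sum_{k\in\mathbb Z}|c_k|^2\int(u\circ F^k)\,u'\,dm.\tag{7}$$
The same approximation shows that $\|[\Pi,B]\|_2\to0$ if $u\circ F=u$.

**Lemma 4.** *Let $\nu\in\mathcal M$, and let $p_k,\mu_k$ be as in (5). Then $\operatorname{Ran}\Pi$ has an orthonormal basis consisting of*

* *one vector $\phi$ with $\mu_\phi\to\nu$, and*
* *for each $k$, $(p_k|I|+o(1))d_N$ vectors whose measures tend uniformly to $\mu_k$.*

*Proof. The exceptional vector.* Take $h$ from Lemma 2 and a positive $B\sim h$. Put $\phi=d_N^{-1/2}(\Pi B\Pi)^{1/2}g$, with $g$ a standard complex Gaussian vector. Then $\phi\in\operatorname{Ran}\Pi$. The variable $\langle\phi,\operatorname{Op}(a_i)\phi\rangle$ has mean $\tau(\Pi B\Pi\operatorname{Op}(a_i))$ and variance at most $\|B\|^2/d_N$. By (7), we can choose realisations whose normalisations satisfy
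$$\mu_\phi\to h'm,\qquad h'=|I|^{-1}\sum_k|c_k|^2\,h\circ F^k.$$
Since $\sum_k|c_k|^2=|I|$, we have $\|h'-h\|_1\le|I|^{-1}\sum_k|c_k|^2\min(2,|k|\delta)$. This tends to $0$ with $\delta$. A diagonal argument gives $\mu_\phi\to\nu$.

*The other vectors.* Let $E=\operatorname{Ran}\Pi\ominus\mathbb C\phi$, so that $\|\Pi_E-\Pi\|_2\to0$. Let $Y_1,\dots,Y_s$ be any partition of $X$ into invariant sets of positive measure. Put $u=\sum_vv1_{Y_v}$, take a self-adjoint $B\sim u$, and let $B_E$ be its compression to $E$. Since $\|[\Pi_E,B]\|_2\to0$, (7) gives
$$\tau(B_E^j\Pi_E\operatorname{Op}(a))\to|I|\int u^ja\,dm\qquad(j\ge0).$$
For $a\ge0$, these are the moments of positive measures on a fixed compact interval, so those measures converge weakly.

Cut the real line at $\frac32,\frac52,\dots,s-\frac12$, and let $E=\bigoplus_vE_v$ be the corresponding spectral decomposition for $B_E$. Weak convergence gives
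$$\dim E_v/d_N\to|I|\,m(Y_v),\qquad\mu_{E_v}\to m(\cdot\mid Y_v).$$
By Lemma 1, $E_v$ has an orthonormal basis whose measures all tend uniformly to $m(\cdot\mid Y_v)$.

Now approximate the invariant partition of unity $(h_k)$ in (6) uniformly by one that takes constant values $h_{kv}$ on such sets $Y_v$. Assign a fraction $h_{kv}+o(1)$ of the basis of $E_v$ to class $k$, and let $E^{(k)}$ be the span of class $k$. Refining the approximation by a diagonal argument gives
$$E=\bigoplus_kE^{(k)},\qquad\dim E^{(k)}/d_N\to p_k|I|,\qquad\mu_{E^{(k)}}\to\mu_k.$$
Finally, apply Lemma 1 to each $E^{(k)}$. ∎

### 3.3 Conclusion

By Lemma 3 we may assume (W), and in the situation of part 2 this does not change $U$. Fix the finite data (5), and divide the circle into $L$ equal half-open arcs $I_l$. Apply Lemma 4 to $I_l$ with $\nu=\nu_l$.

Define $V$ to be diagonal in the union of these bases. Give the vectors coming from $I_l$ distinct eigenvalues in $I_l$. Then $V$ has simple spectrum, $\|V-U\|\le2\pi/L\le2\pi\varepsilon$, and its type is the finite pair in (5). Let $\varepsilon\to0$ by a diagonal argument. Since (2) survives $o(1)$ perturbations, this proves parts 1 and 2.

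For part 3, any type satisfies $P(K)=1$. Its barycentre is $m$, because $d_N^{-1}\sum_j\mu_{\psi_{N,j}}(a)=\tau(\operatorname{Op}(a))$. By (2), every $\mu\in K$ satisfies $F_*(\mu|_\Omega)=\mu|_{\Omega'}$. So $\mu\in\mathcal M$ whenever $\mu(\Omega)=1$. ∎

*Proof of the Corollary.* The condition $m\in\overline{\operatorname{conv}}\,K$ says that $m$ is the barycentre of a probability measure on $K$. It is sufficient by Theorem A. For necessity, pass to a subsequence with a type and use the barycentre identity above.

If a family of density $\alpha$ converges to $\mu$, taking the trace of $\operatorname{Op}(a)$ for $a\ge0$ gives $\alpha\mu(a)\le m(a)$. Conversely, suppose $\alpha\mu\le m$. If $\alpha<1$, put $\mu'=(m-\alpha\mu)/(1-\alpha)\in\mathcal M$ and use the pair $(\{\mu,\mu'\},\alpha\delta_\mu+(1-\alpha)\delta_{\mu'})$. If $\alpha=1$, then $\mu=m$, and we use $(\{m\},\delta_m)$. ∎

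## 4. Proof of Theorem B

We refine the gluing of orbit segments from [CKST].

**Chains.** Let $\mathcal C\subset[0,1]\setminus S$ be a finite union of disjoint compact intervals. On $\mathcal C\cap D_N$ put $g_N(x)=\lfloor Nf(x)\rfloor/N$. This is a lattice translation on each interval, and it is injective for large $N$.

By (3) and compactness there is an $H$ such that, for large $N$, no $g_N$-orbit has $H$ consecutive terms in $\mathcal C$. Therefore $D_N$ splits into maximal chains $x,g_Nx,\dots$, each with at most $H$ points. Any nonempty union of chains can be closed into one cycle, by sending the last point of each chain to the first point of the next. Thus **every partition of $D_N$ into unions of chains is the cycle decomposition of a permutation extending $g_N$.**

**Distributing the chains.** Let $u_1,\dots,u_s\ge0$ be measurable functions with sum $1$. We claim there are partitions of $D_N$ into unions of chains $\mathcal O_k$ such that
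$$\limsup_N\Big\|\frac1N\sum_{x\in\mathcal O_k}\delta_x-u_k\,dq\Big\|_w\le H\|u_k\circ f-u_k\|_1.\tag{8}$$

By $L^1$ approximation and a diagonal argument, we may assume that the $u_k$ are continuous. Independently assign each chain to class $k$ with probability equal to the value of $u_k$ at its first point. Then $N^{-1}\sum_{x\in\mathcal O_k}a_i(x)$ has variance at most $H/N$. Telescoping along chains, its mean differs from $N^{-1}\sum_{x\in D_N}a_i(x)u_k(x)$ by at most
$$\frac HN\sum_{x\in\mathcal C\cap D_N}|u_k(g_Nx)-u_k(x)|\longrightarrow H\int_{\mathcal C}|u_k\circ f-u_k|\,dq .$$
This proves (8).

**Prescribing the cycles.** Fix data (5)–(6) for $f$. Let $\rho_l$ be the density given by Lemma 2 for $\nu_l$ and $\delta$. For small $\eta>0$, apply (8) to the partition of unity consisting of the functions
$$\eta\rho_l\qquad\text{and}\qquad\Big(1-\eta\sum_l\rho_l\Big)h_k.$$
For the first family, the error in (8) is at most $H\eta\delta$. So after normalisation, the uniform measure on the $l$-th class is asymptotically within $O(H\delta)$ of $\nu_l$. For the second family, the unnormalised measure is asymptotically within $O(HL\eta)$ of $p_k\mu_k$.

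Let $\delta,\eta\to0$ by a diagonal argument. We obtain permutations extending $g_N$ with exactly the following cycles:

* one for each $l$, converging to $\nu_l$, with relative length tending to $0$;
* one for each $k$, converging to $\mu_k$, with relative length tending to $p_k$.

Now let $\varepsilon\to0$ and let $\mathcal C$ exhaust $[0,1]\setminus S$, again diagonally. This gives part 2 and the bound on $|f_N-f|$. For part 3, use the cycle of the cell containing $\mu$ if $P(\{\mu\})>0$. Otherwise use the cycle of the nearest $\nu_l$.

**The correspondence principle.** Orient $p$ so that $e(p)$ corresponds to the shift $\Sigma\Psi(Q)=\Psi(Q-1)$. It suffices to check (2) for $a=b(q)e(kp)$, with $b$ compactly supported in the range of $f$. For such $a$, we have $\operatorname{Op}(a)=b\Sigma^k+o(1)$.

For large $N$, every lattice point of $\operatorname{supp}b$ is the $g_N$-image of a lattice point within $1/N$ of $f^{-1}(\operatorname{supp}b)$. At these preimages, $\hat f_N(Q-k)=\hat f_N(Q)-k$. Hence
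$$U^*b\Sigma^kU\,\Psi(Q)=b(f_N(Q/N))\;e\big((2kQ-k^2)/N\big)\,\Psi(Q-k).$$
Also $b\circ f_N-b\circ f\to0$ uniformly on $D_N$. So this operator equals $\operatorname{Op}(a\circ F)+o(1)$. ∎

## 5. Cat maps: the lower bound

For row vectors $n\in\mathbb Z^2$, put $e_n(x)=e(nx)$ and $\omega(n,n')=n_1n_2'-n_2n_1'$. On $\mathcal H_N=\ell^2(\mathbb Z_N)$ define
$$W(n)\Psi(Q)=e^{i\pi n_1n_2/N}e(n_2Q/N)\Psi(Q+n_1).$$
Then $\|W(n)-\operatorname{Op}(e_n)\|\to0$ for fixed $n$, and
$$W(n)W(n')=e^{i\pi\omega(n,n')/N}W(n+n'),\qquad W(n+Nv)=\pm W(n),\qquad W(n+2Nv)=W(n).$$
The standard quantisation is the unitary, unique up to a phase, with $U^*W(n)U=W(nA)$; see [KR]. Put
$$T=\log N/\lambda .$$

To prove Theorem C(1), absorb $z_N$ into $U$ and put $w=\|(U-1)\psi\|$. Passing to a subsequence, assume $Tw\to c<\infty$. We must show $c\ge\pi$. We will add a weak damping that barely changes the quasimode equation but kills $\psi$ by time $T$.

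**Step 1: the damping operator.** Since $w\to0$, the measure $\mu$ is invariant. Its atoms are therefore periodic, hence rational, and $\mu(e_{(j!,0)})\to1$ as $j\to\infty$. So there are integers $1\le q_N\le\log N$ such that, with $n=(q_N,0)$ and $Y=W(n)$,
$$\|(Y-1)\psi\|\to0.$$

Put $Y_t=U^{-t}YU^t$ and $\kappa_t=\omega(n,nA^t)$. Then
$$Y_sY_t=e(\kappa_{t-s}/N)\,Y_tY_s,\qquad|\kappa_t|=q_N^2|A_{12}|\frac{\sinh\lambda|t|}{\sinh\lambda}.\tag{9}$$
Here $A_{12}\neq0$ by hyperbolicity. Fix an integer $r\ge2$, and let $t_*$ be the largest $t$ with $|\kappa_t|\le N/2r$. Then $t_*/T\to1$ and $|\kappa_{t_*}|\ge N/(4r\cosh\lambda)$.

For $0<|j|<r$, conjugating by $Y$ gives
$$\langle\psi,Y_{t_*}^j\psi\rangle=e(j\kappa_{t_*}/N)\langle\psi,Y_{t_*}^j\psi\rangle+o(1).$$
The phase stays away from $1$, so $\langle\psi,Y_{t_*}^j\psi\rangle\to0$. This is a form of the observation in [BD, FN] that localised states spread at time $T$.

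Define
$$G=1-\Big|\frac1r\sum_{j=0}^{r-1}Y^j\Big|^2,\qquad G_t=U^{-t}GU^t.$$
Then $0\le G\le1$. By (9), $\|[G_s,G_t]\|\le2\pi r^2|\kappa_{t-s}|/N$. Altogether,
$$\|G\psi\|\to0,\qquad\langle\psi,G_{t_*}\psi\rangle\to1-\frac1r,\qquad\sum_{0\le s<t\le t_*}\|[G_s,G_t]\|=O_r(T).\tag{10}$$

**Step 2: the damped evolution.** Put $\beta=r^2/T$ and $M=Ue^{-\beta G}$. Then $M$ is a contraction, and
$$\|(M-1)\psi\|\le w+\beta\|G\psi\|=(c+o(1))/T.\tag{11}$$
Also $M^t=U^te^{-\beta G_{t-1}}\cdots e^{-\beta G_0}$.

For $B,B'\ge0$, Duhamel's formula gives $\|e^{-B}e^{-B'}-e^{-B-B'}\|\le\frac12\|[B,B']\|$. By (10), we can therefore reorder and merge the factors of $M^{t_*}$ with total error $O_r(\beta^2T)=o(1)$. Put
$$\ell=\lfloor T/r\rfloor,\qquad\bar G=\frac1\ell\sum_{t=t_*-\ell}^{t_*-1}G_t.$$
Moving the last $\ell$ factors so that they act first, we obtain
$$\|M^{t_*}\psi\|\le\|e^{-r\bar G}\psi\|+o(1).$$

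The number $\langle\psi,G_t\psi\rangle$ changes by at most $2w$ in each step. So (10) gives $\langle\psi,(1-\bar G)\psi\rangle\le(1+2c)/r+o(1)$. By convexity, $e^{-2rx}\le1-x+e^{-2r}$ on $[0,1]$. Hence
$$\limsup_N\|M^{t_*}\psi\|^2\le\frac{1+2c}r+e^{-2r}.\tag{12}$$

**Step 3: Wirtinger's inequality.** Let $D=(1-M^*M)^{1/2}$ be the defect operator of $M$. For every vector $\xi$, telescoping gives
$$\sum_{t=0}^{s-1}\|DM^t\xi\|^2=\|\xi\|^2-\|M^s\xi\|^2 .$$
Put $u_t=\|DM^t\psi\|$. Then $|u_{t+1}-u_t|\le\|DM^t(M-1)\psi\|$, and $u_0^2\le2\beta\langle\psi,G\psi\rangle=o(1/T)$.

Apply the telescoping identity to $\xi=\psi$ and to $\xi=(M-1)\psi$. Use (11) and (12), and let $r\to\infty$ by a diagonal argument. We get $t_*/T\to1$ and
$$\sum_{t\ge0}u_t^2\le1,\qquad\sum_{t<t_*}u_t^2\to1,\qquad Tu_0^2\to0,\qquad T^2\sum_{t\ge0}(u_{t+1}-u_t)^2\le c^2+o(1).$$

Let $v_N$ be the piecewise linear function on $[0,\infty)$ with $v_N(t/T)=\sqrt T\,u_t$. Then $v_N(0)\to0$ and $\int|v_N'|^2\le c^2+o(1)$. By Arzelà–Ascoli, a subsequence converges locally uniformly to a continuous function $v$ with
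$$v(0)=0,\qquad\int_0^\infty|v'|^2\le c^2,\qquad\int_0^1v^2=1,\qquad\int_0^\infty v^2\le1 .$$
Thus $v$ vanishes on $[1,\infty)$, so $v(0)=v(1)=0$. Wirtinger's inequality gives $c^2\ge\pi^2$. This proves Theorem C(1). ∎

## 6. Cat maps: the construction

For an integer $R\ge1$, put $\chi_t=R^{-1/2}\cos(\pi t/2R)$ for $|t|\le R$, and $\chi_t=0$ otherwise. Then
$$\sum_t\chi_t^2=1,\qquad\sum_t(\chi_t-\chi_{t-1})^2=4\sin^2\frac{\pi}{4R}\le\Big(\frac\pi{2R}\Big)^2.\tag{13}$$

### 6.1 Quasimodes

The next lemma is the cat map version of the construction in [VS, EN, ES].

**Lemma 5.** *For $\nu\in\mathcal M$ and $|z|=1$, there are unit vectors $\psi_N$ with $\mu_{\psi_N}\to\nu$ and $\|(U-z)\psi_N\|\le(\pi+o(1))/T$.*

*Proof.* Periodic orbit measures are dense in $\mathcal M$ [Si]. By a diagonal argument, it suffices to treat the orbit measure of a point $x_0\in q^{-1}\mathbb Z^2$, with $\pi/(1-\varepsilon)$ in place of $\pi$.

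For every $y\in\mathbb T^2$ there is a unit vector $\phi$ with
$$\|(W(n)-e_n(y))\phi\|\le C|n|N^{-1/2}\qquad(n\in\mathbb Z^2).$$
Indeed, a suitably centred and modulated tent function of width $\sqrt N$ satisfies this for $n=(1,0)$ and $n=(0,1)$. The product rule extends it to $|n|\le\sqrt N$, and for larger $n$ it is trivial.

Let $v$ be a unit expanding eigenvector of $A$, with $Av=\Lambda v$. Take
$$\rho=N^{-1/2+\varepsilon/4},\qquad y=x_0+\rho v,\qquad R=\lfloor(1-\varepsilon)T/2\rfloor.$$
For $|t|\le R$, the vectors $\phi_t=U^t\phi$ satisfy
$$\|(W(n)-e_n(A^ty))\phi_t\|\le C|n|e^{\lambda|t|}N^{-1/2}\le C|n|N^{-\varepsilon/2},\qquad|A^ty-A^tx_0|\le N^{-\varepsilon/4}.\tag{14}$$

These vectors are almost orthogonal. For $1\le k\le2R$, take $t=\lceil k/2\rceil$, $s=t-k$ and $n=(q,0)$. Since $v$ has irrational slope, $nv\ne0$, and
$$|e_n(A^ty)-e_n(A^sy)|=|e(\rho(\Lambda^t-\Lambda^s)nv)-1|\ge c_0\,\rho e^{\lambda t}$$
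for some $c_0>0$. Evaluate $\langle\phi_s,W(n)\phi_t\rangle$ in two ways using (14). This gives
$$|\langle\phi,U^k\phi\rangle|\le CN^{-1/2}/\rho=CN^{-\varepsilon/4}.$$

Put $\psi=\sum_t\chi_tz^{-t}\phi_t$. By almost orthogonality and (13),
$$\|\psi\|\to1,\qquad\|(U-z)\psi\|^2\le(\pi/2R)^2+O(TN^{-\varepsilon/4}).$$
By (14), $\langle\psi,W(n)\psi\rangle=\sum_t\chi_t^2e_n(A^tx_0)+o(1)\to\nu(e_n)$ for every fixed $n$. ∎

### 6.2 Spectral estimates valid for every $N$

**Lemma 6.**

1. *For $n\ne0$ and every arc $I$, $|\operatorname{Tr}(1_I(U)W(n))|\le C_nN^{1/2}\log N$.*
2. *For large $N$ and every $|z|=1$, at least $N/(5T)$ eigenvalues of $U$, counted with multiplicity, lie within distance $0.9\pi/T$ of $z$.*

*Proof.* We start with a standard trace computation. Let $B=U^kW(n)$ and $\Gamma=\{v\in\mathbb Z_N^2:vA^k=v\}$. Irreducibility of the operators $W(v)$ gives $N^{-1}\sum_{v\in\mathbb Z_N^2}W(v)BW(v)^*=(\operatorname{Tr}B)1$. Therefore
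$$|\operatorname{Tr}B|^2=\frac1N\sum_v\operatorname{Tr}\big(B^*W(v)BW(v)^*\big)\le|\Gamma|,$$
because the terms with $v\notin\Gamma$ vanish. For $k\ne0$ we have $|\Gamma|\le|\det(A^k-1)|$, so
$$|\operatorname{Tr}U^k|\le Ce^{\lambda|k|/2}.\tag{15}$$

For $v\in\Gamma$ we have $W(v)BW(v)^*=\pm e(\omega(v,n)/N)B$. So if $\operatorname{Tr}B\ne0$, then $2\omega(v,n)\equiv0\pmod N$ on $\Gamma$. For $n\ne0$ this congruence has at most $2|n|N$ solutions. Hence
$$|\operatorname{Tr}(U^kW(n))|\le(2|n|N)^{1/2}\qquad(n\neq0,\ k\in\mathbb Z).\tag{16}$$

For part 1, choose $1\le s\le(2N)^4$ with $A^s\equiv1\pmod{2N}$. Then $U^s$ is a scalar. The Fourier expansion of an interval in $\mathbb Z_s$ gives $1_I(U)=\sum_{k=0}^{s-1}b_kU^k$ with $\sum_k|b_k|\le C\log N$. Now use (16).

For part 2, take $R=\lfloor3T/4\rfloor$ and $p(\zeta)=\sum_t\chi_t(\zeta/z)^t$. Let $\sigma$ be the normalised eigenvalue counting measure. By (15), its Fourier coefficients of order $0<|k|\le2R$ are $O(N^{-1/4})$. So (13) gives, uniformly in $z$,
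$$\int|p|^2d\sigma=1+o(1),\qquad\int|\zeta-z|^2|p|^2d\sigma\le(1+o(1))\Big(\frac{2\pi}{3T}\Big)^2.$$
By Chebyshev's inequality, $|p|^2\sigma$ gives mass at least $0.4$ to $\{|\zeta-z|\le0.9\pi/T\}$. Since $|p|^2\le2R+1\le2T$, part 2 follows. ∎

### 6.3 Proof of Theorem C(2)

By a diagonal argument, it suffices to treat a finite set $K=\{m,\nu_1,\dots,\nu_J\}$.

**Step 1: rounding.** Divide the circle into $L=\lceil T^2\rceil$ equal arcs, with midpoints $\zeta_l$. Let $E_l$ be the corresponding spectral subspaces of $U$, and define $\tilde U=\zeta_l$ on $E_l$. Then $\|\tilde U-U\|=O(T^{-2})$.

Call $l$ *heavy* if $\dim E_l\ge N/T^4$, and *light* otherwise. The light arcs together contain $O(N/T^2)$ eigenvalues. By Lemma 6(2), every point of the circle is therefore within $\pi/T$ of a heavy $\zeta_l$.

**Step 2: the prescribed eigenvectors.** Fix disjoint arcs with centres $z_1,\dots,z_J$. Take the quasimode of Lemma 5 for $(\nu_j,z_j)$. Project it onto the spectral subspace of $\tilde U$ for the $j$-th arc, and normalise. The resulting vector $\psi_j$ still satisfies
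$$\mu_{\psi_j}\to\nu_j,\qquad\|(\tilde U-z_j)\psi_j\|\le(\pi+o(1))/T.$$
Let $Z_j$ be the $\tilde U$-invariant subspace generated by $\psi_j$. These spaces are mutually orthogonal, and each has dimension at most $L$. Put $Z=\bigoplus_jZ_j$.

For unit vectors $x,y$ there is a unitary $\mathcal R$ with $\mathcal Rx=y$ and $\|\mathcal R-1\|=\|x-y\|$. Use an element of $SU(2)$ on their span, or a scalar if they are parallel. Choose such a unitary $\mathcal R_j$ on $Z_j$, sending $\tilde U\psi_j$ to $z_j\psi_j$.

On $Z_j$, let $V'$ be $\mathcal R_j\tilde U$, with its eigenvalues on $Z_j\ominus\mathbb C\psi_j$ rounded to the nearest $\zeta_l$. Then $V'\psi_j=z_j\psi_j$ and
$$\|(V'-\tilde U)|_Z\|\le(\pi+o(1))/T.$$

**Step 3: filling the light eigenspaces.** We have $Z^\perp=\bigoplus_lE_l'$, where $E_l'=E_l\cap Z^\perp$ has codimension at most $J$ in $E_l$. By Lemma 6(1), for fixed $n\ne0$,
$$\operatorname{Tr}(\Pi_{E_l'}W(n))=O(N^{1/2}\log N)\quad\text{uniformly in }l.\tag{17}$$
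Hence $\mu_{E_l'}\to m$ uniformly over heavy $l$. By Lemma 1, the heavy spaces $E_l'$ have orthonormal bases whose measures tend uniformly to $m$. Call these basis vectors *good*.

For each light $l$, choose a heavy $l'$ with $|\zeta_l-\zeta_{l'}|\le\pi/T$. Take $\lfloor N/T^7\rfloor$ unused good vectors from $E'_{l'}$ and change their eigenvalue to $\zeta_l$. In total this uses $O(N/T^5)$ vectors, so each heavy space keeps almost all of its basis.

This defines $V'$ on $Z^\perp$, with $\|(V'-\tilde U)|_{Z^\perp}\|\le\pi/T$. The two perturbations act on orthogonal invariant subspaces, so the norm of their sum is the larger of their norms. Thus
$$\|V'-U\|\le(\pi+o(1))/T.$$

**Step 4: equidistributing the remaining eigenvectors.** Let $E_l''$ be the $\zeta_l$-eigenspace of $V'$ on $\{\psi_1,\dots,\psi_J\}^\perp$. It is the orthogonal sum of

* the span of at least $\lfloor N/T^7\rfloor$ good vectors,
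* a subspace of $Z$, of dimension $O(T^2)$, and
* the space $E_l'$, if $l$ is light.

By (17), $\operatorname{Tr}(\Pi_{E_l''}W(n))=o(\dim E_l'')$ uniformly in $l$, for every fixed $n\ne0$. So $\mu_{E_l''}\to m$ uniformly. Choose a basis of each $E_l''$ by Lemma 1.

Together with the $\psi_j$, these vectors form an eigenbasis of $V'$ of type $(K,\delta_m)$. Keep this basis and move the eigenvalues along the circle by at most $T^{-2}$, so that they become distinct. The resulting unitary $V$ has simple spectrum and type $(K,\delta_m)$, and
$$\|V-U\|\le\frac{\pi+o(1)}T=\frac{\pi\lambda+o(1)}{\log N}.$$
This proves Theorem C(2). ∎
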